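\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\teta}{\tilde\eta}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
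\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{Optimal moduli for twisted patterns in positive density subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bulinski and Fish showed that if $B\subset\Z^3$ has upper Banach density greater than $\epsilon$, then the values of $xy-z^2$ on $B-B$ contain $k\Z$ for some $k=k(\epsilon)$. We show that the least such $k$ is $\exp(\Theta(1/\epsilon))$, and that if $k$ may depend on $B$ then it can be taken polynomial in $1/\epsilon$. For characteristic polynomials of traceless $n\times n$ integer matrices the least uniform modulus is $\exp(\Theta(\epsilon^{-1/(n-1)}))$, and a polynomial modulus again suffices for each set. The main tool is a recurrence theorem on $\Zh^r$ for product measures whose Fourier coefficients of order $p$ are only $O(1/p)$. It is proved by a measure increment argument with product weights.
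\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following theorem, in which $d^*$ denotes upper Banach density.

\begin{thm}[Bulinski--Fish \cite{BF}]\label{thm:BF}
Let $F$ be $xy-z^2$ or $x^2-y^2-z^2$, and let $\epsilon>0$. There is a positive integer $k$ such that $k\Z\subset F(B-B)$ for every $B\subset\Z^3$ with $d^*(B)>\epsilon$.
\end{thm}

Earlier results of Bj\"orklund--Fish \cite{BjF} and Bj\"orklund--Bulinski \cite{BjB} gave a modulus $k$ depending on $B$, with no control on its size. Following the constants through \cite{BF} gives a bound of the form $\exp(\epsilon^{-C})$, with $C$ large, even if $k$ may depend on $B$. Fish and Skinner \cite{FS} extended the measure increment method to other patterns. Goswami and Liu \cite{GL} recently proved the analogue of Theorem~\ref{thm:BF} for the binary form $xy$. This implies it for all isotropic forms, but their modulus comes from a compactness argument and is not estimated. We are not aware of better bounds.

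One can ask for the least modulus that serves all sets at once, or for the least modulus that serves a given set. We determine both up to a constant factor in the exponent.

\begin{thm}\label{thm:forms}
Let $F$ be a non-degenerate integral quadratic form in three variables with a non-trivial rational zero. There is a constant $C=C(F)$ such that the following hold.
\begin{enumerate}
\item[(i)] Let $K_F(\epsilon)$ be the least $k\geq1$ with $k\Z\subset F(B-B)$ for all $B\subset\Z^3$ with $d^*(B)>\epsilon$. Then, as $\epsilon\to0$,
\[
\frac{2-o(1)}{\epsilon}\leq\log K_F(\epsilon)\leq\frac{C}{\epsilon}.
\]
\item[(ii)] If $d^*(B)>\epsilon$, then $k\Z\subset F(B-B)$ for some $1\leq k\leq C\epsilon^{-C}$. For each $\epsilon\in(0,1)$ there is such a set $B$ for which every valid $k$ is at least $C^{-1}\epsilon^{-2}$.
\end{enumerate}
The upper bounds hold for every non-degenerate isotropic integral form in $d\geq3$ variables.
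\end{thm}

\begin{remark}
We do not determine the best constants. In particular, we have been unable to decide whether $k\leq\epsilon^{-2-o(1)}$ is always possible in (ii). Our exponent $C$ is effective but large.
\end{remark}

\subsection{Characteristic polynomials}

Let $n\geq2$, let $\Lambda=\fsl_n(\Z)$, and write $\ch(v)$ for the characteristic polynomial of $v$. For $n=2$ this amounts to the determinant, which is the form $xy-z^2$. It is shown in \cite{BF} that there is a least integer $K_n(\epsilon)\geq1$ such that
\[
\ch\big(K_n(\epsilon)\Lambda\big)\subset\ch(B-B)\quad\text{for all }B\subset\Lambda\text{ with }d^*(B)>\epsilon.
\]

\begin{mainthm}\label{thm:A}
For every $n\geq2$ we have $\log K_n(\epsilon)\asymp_n\epsilon^{-1/(n-1)}$ as $\epsilon\to0$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
For every $n\geq2$ there is a constant $C$ with the following property. If $B\subset\Lambda$ and $d^*(B)>\epsilon$, then $\ch(k\Lambda)\subset\ch(B-B)$ for some $1\leq k\leq\epsilon^{-C}$. If $n\geq3$, then moreover $B-B$ contains an $\SL_n(\Z)$-conjugate of $kv$ for every companion matrix $v\in\Lambda$.
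\end{mainthm}

Uniformity across all orbits was left open in \cite{BF}. It is false: see Remark~\ref{rem:orbits}.

\subsection{A recurrence theorem on $\Zh^r$}

Let $G=\Zh^r=\prod_pG_p$, where $G_p=\Z_p^r$. Integrals are against Haar probability measure unless another measure is shown. Characters are written additively, and $\hat\eta(\xi)=\int\xi\,d\eta$ for a measure $\eta$. The \emph{level} $\ell(\xi)$ of a character is the least $m\geq1$ with $m^3\xi=0$.

\begin{mydef}
Let $\eta=\prod_p\eta_p$ be a product of probability measures with $|\hat\eta_p(\xi)|\leq A/\ell(\xi)$ for all characters $\xi\neq0$ of $G_p$. A measure is \emph{$A$-admissible} if it is such an $\eta$, or if it has the form $\eta+\teta$. Here $\teta$ is obtained from $\eta$ by replacing the factors at a finite non-empty set $\cD$ of primes by signed measures $\teta_p$ of total mass zero with $|\hat\teta_p(\xi)|\leq A\sqrt p/\ell(\xi)$.
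\end{mydef}

The term $\teta$ is needed for $n=2$, where genus theory restricts the integer points.

\begin{mainthm}\label{thm:C}
For all $r,A\geq1$ there is a constant $C$ with the following property. Let $f:G\to[0,1]$ be measurable with $\int f>\epsilon$. Then there is $1\leq k\leq\epsilon^{-C}$ such that the support of every $A$-admissible measure contains a point $x$ with
\[
\int f(y)f(y+kx)\,dy>0.
\]
\end{mainthm}

The difficulty is the divergence of $\sum1/p$. To get a polynomial bound we can only afford to pass to a coset of index a power of $m$ when the density grows by a factor $m^\theta$. The Fourier error that remains is then of size $\prod_p(1+p^{\theta-1})$, which is infinite. We therefore optimise over product weights as well as cosets. This produces a product measure around which the Fourier expansion can be recentred, and we show that the recentred expansion converges.

Several ingredients have precedents. The choice of coset is in the spirit of the global functions of \cite{KLM} and the increment arguments of \cite{GS,LMP}. Our random sampling of primes resembles the sparsification of Green and Sawhney \cite{GS}. The inequality produced by the weights is of Brascamp--Lieb type, and we use it through its entropic form, as in \cite{CC} and in the theory of entropic independence \cite{AJKPV}. Moduli built from all the small primes appear in the work of Lyall and Magyar \cite{LM} on distances.

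Implied constants depend only on $n$, or on $r$ and $A$. We write $e_q(t)=\exp(2\pi it/q)$, $v_p$ for the $p$-adic valuation, and $\omega(m)$ for the number of prime divisors of $m$.

\section{Exponential sums over conjugacy classes}

Fourier transforms of adjoint orbits over finite fields are classical \cite{Let}; see also \cite{BGS} for recent Fourier analysis of matrices with a given characteristic polynomial. We give direct proofs of the estimates we need.

In this section $G=\fsl_n(\Zh)$. For a companion matrix $v\in\Lambda$, let $\eta_v=\prod_p\eta_{v,p}$ be the law of $gvg^{-1}$. Here $g$ is Haar distributed in $\SL_n(\Zh)$ if $n\geq3$, and in $\GL_2(\Zh)$ if $n=2$.

For $n=2$ we write $\eta_t$ for the measure attached to $u_t=\left(\begin{smallmatrix}0&-t\\1&0\end{smallmatrix}\right)$. For $t\neq0$, let $\chi$ be the primitive Dirichlet character of $\Q(\sqrt{-t})$ and let $D$ be its conductor, with $D=1$ if $-t$ is a square. We view $\chi=\prod_p\chi_p$ as a character of $\Zh^\times$. If $D>1$, let $\teta_t$ be the image of $\chi(\det g)\,dg$ under $g\mapsto gu_tg^{-1}$. If $D=1$, put $\teta_t=0$. When $D>1$, the factor $\teta_{t,p}$ equals $\eta_{t,p}$ for $p\nmid D$ and has total mass zero for $p\mid D$.

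\begin{prop}\label{prop:sums}
Let $\xi$ be a character of $G_p$ of order $p^j>1$. Then
\[
|\hat\eta_{v,p}(\xi)|\ll p^{-(n-1)\max(1,\lfloor j/2\rfloor)},\qquad
|\hat\teta_{t,p}(\xi)|\ll p^{-\max(1/2,\lfloor j/2\rfloor)}.
\]
\end{prop}

\begin{proof}
Write $\xi(x)=e_{p^j}(\tr Yx)$, where $Y$ is not scalar modulo $p$. Let $S$ be the average of $\xi(gvg^{-1})$ over $g\in\SL_n(\Z_p)$, where $v$ is now any $\GL_n(\Z_p)$-conjugate of a companion matrix. Both Fourier coefficients are averages of such sums against weights of modulus one.

Let the centraliser of $Y$ modulo $p$ have dimension $n^2-m$. This dimension is the sum of the squares of the numbers $\dim\ker(Y-a)^i-\dim\ker(Y-a)^{i-1}$, for $a\in\overline\F_p$ and $i\geq1$. These numbers form a partition of $n$, so $m\geq2n-2$. By the Smith normal form, at most $p^{i(n^2-m)}$ matrices commute with $Y$ modulo $p^i$. Also $\SL_n(\Z/p^i)$ and the scalars generate a subgroup of index at most $2n$ in $\GL_n(\Z/p^i)$. Hence the $\SL_n$-class of $Y$ modulo $p^i$ has $\gg p^{im}$ elements. In the same way the class of $v$ modulo $p$ has $\gg p^{n^2-n}$ elements.

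Suppose $j\geq2$ and put $i=\lfloor j/2\rfloor$. Conjugate $M=gvg^{-1}$ by $1+p^{j-i}X$, with $X$ uniform in $\fsl_n(\Z/p^i)$. This multiplies $\xi(M)$ by $e_{p^i}(\tr X[M,Y])$, whose mean vanishes unless $[M,Y]$ is scalar modulo $p^i$. In that case, taking traces shows that $[M,Y]\equiv0$ modulo $p^{i'}$, where $i'=\max(0,i-v_p(n))$. Then $g^{-1}Yg$ is, modulo $p^{i'}$, a polynomial in $v$ with prescribed trace. There are at most $np^{i'(n-1)}$ of these. So $|S|\ll p^{i'(n-1-m)}\ll p^{-i(n-1)}$.

Suppose $j=1$. We may assume that $p$ is large and $\tr Y=0$. Parseval's identity, restricted to the class of $Y$, gives
\[
|S|^2\ll p^{-m}\,p^{n^2-1}/p^{n^2-n}=p^{n-1-m}.
\]
This proves the bound for $\teta_{t,p}$. It also proves the bound for $\eta_{v,p}$ when $m\geq3(n-1)$. For $n\geq3$ that leaves two partitions: $(n-1,1)$, and $(2,2)$ when $n=4$. The second is treated in Appendix~\ref{app}.

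For the first, $Y$ is a scalar plus $uw^T$. Since $n\geq3$, the group $\SL_n(\F_p)$ is transitive on pairs of non-zero vectors with a given value of $w^Tu$. So $S$ is the mean of $e_p(w^Tvu)$ over these pairs. For fixed $u$, the vector $w$ runs over an affine hyperplane, possibly without the origin. The sum over the whole hyperplane vanishes unless $u$ is an eigenvector of $v$, and $v$ has at most $n$ eigenlines. Hence $|S|\ll p^{1-n}$.

It remains to treat $\eta_{t,p}$ for $j=1$. Modulo $p$ it is uniform on the non-zero points of the quadric $\det=t$, and there are at least $p^2-p$ of these. Choose coordinates in which $\xi=e_p(x_1)$ and the form is either $bx_1^2+N(x_2,x_3)$, with $N$ non-degenerate, or $x_1x_2+bx_3^2$. In both cases the number of points of the quadric with given $x_1$ is constant, apart from at most two values of $x_1$ where it differs by at most $p$. So the sum of $\xi$ over the quadric is at most $2p$ in modulus.
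\end{proof}

The next lemma is a form of Gauss's theorem on the existence of genera. Let $\cZ_t$ be the closure in $G$ of $\{w\in\fsl_2(\Z):\det w=t\}$.

\begin{lemma}\label{lem:genus}
For $t\neq0$, the measure $\eta_t+\teta_t$ is a probability measure supported on $\cZ_t$.
\end{lemma}

\begin{proof}
It is the law of $gu_tg^{-1}$ conditioned on $\chi(\det g)=1$. Fix such a $g$ and a positive multiple $N$ of $4t$. By Dirichlet's theorem there is a prime $p\equiv\det g\pmod N$. Since $\chi(p)=1$, we have $p\mid z^2+t$ for some $z$. Put
\[
w=\begin{pmatrix}z&-(z^2+t)/p\\p&-z\end{pmatrix},\qquad h=\begin{pmatrix}1&z\\0&p\end{pmatrix}.
\]
Then $\det w=t$ and $wh=hu_t$. Lift $gh^{-1}\in\SL_2(\Z/N)$ to $\gamma\in\SL_2(\Z)$. Then $\gamma w\gamma^{-1}\equiv gu_tg^{-1}\pmod N$.
\end{proof}

\section{A measure increment with product weights}

In this section and the next, $G=\Zh^r$. Let $E_m$ denote averaging over the cosets of $m^3G$. A \emph{weight} is a function $h(x)=\prod_ph_p(x_p)$, where each $h_p\geq0$ is constant on the cosets of $p^3G_p$ and $h_p=1$ for all but finitely many $p$.

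\begin{prop}\label{prop:increment}
Let $0<\theta<1$, and let $f:G\to[0,1]$ satisfy $\int f>\epsilon$. There are an integer $1\leq d\leq\epsilon^{-4/\theta}$, a point $a\in G$, a probability density $\rho$ bounded by a constant multiple of $f(a+d^3x)$, and a weight $\prod_p\nu_p$ with $\int\nu_p=1$, such that:
\begin{enumerate}
\item[(i)] $p^{-2}\leq\nu_p\leq p^\theta$ for all $p$;
\item[(ii)] $E_m\rho\leq m^\theta$ for all $m\geq1$;
\item[(iii)] $E_m(\rho h)\leq2m^\theta\prod_p\|h_p\|_{L^2(\nu_p)}$ for all $m\geq1$ and all weights $h$ with $h_p=1$ for $p\mid m$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\beta=\theta/4$. Consider triples $(d,a,u)$ in which $u$ is a weight with $\|u_p\|_2=1$ for all $p$. Give such a triple the score
\[
d^{-\beta}\int f(a+d^3x)u(x)\,dx.
\]
The score is at most $d^{-\beta}$, and its supremum $\Sigma$ exceeds $\epsilon$. Choose a triple with score greater than $\max(\epsilon,2^{-\beta}\Sigma)$. Then $d\leq\epsilon^{-1/\beta}$. Fix $d$, $a$ and a finite set of primes outside which $u_p=1$. By compactness we may assume that $u$ maximises the score subject to these choices. Let $\rho$ be $f(a+d^3x)u(x)$, normalised to have integral one.

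Let $y\in G$, and let $m$ and $h$ be as in (iii). If $p\mid m$, then $u_p$ is constant on $y+m^3G$. If $p\nmid m$, then $x_p\mapsto y_p+m^3x_p$ preserves Haar measure and permutes the cosets of $p^3G_p$. Compare our triple with $(dm,a+d^3y,u')$, where $u'_p$ is the normalisation of $(u_ph_p)(y_p+m^3x_p)$ for $p\nmid m$, and $u'_p=1$ for $p\mid m$. This gives
\begin{equation}\label{eq:extremal}
E_m(\rho h)(y)\leq(2m)^\beta\prod_{p\mid m}u_p(y_p)\prod_{p\nmid m}\|u_ph_p\|_2.
\end{equation}

Let $p$ belong to our finite set. By the case of equality in the Cauchy--Schwarz inequality, $u_p$ is proportional to $E_p\big(f(a+d^3x)\prod_{p'\neq p}u_{p'}\big)$. Hence $E_p\rho=u_p^2$. Now \eqref{eq:extremal}, with $m=p$ and $h=1$, gives $u_p\leq(2p)^\beta\leq p^{2\beta}$. This bound is trivial for the other primes. Substituting it in \eqref{eq:extremal} gives (ii) for $m\geq2$, and (ii) is trivial for $m=1$.

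Finally put $\nu_p=(1-p^{-2})u_p^2+p^{-2}$. Then (i) holds, and $\|u_ph_p\|_2\leq(1-p^{-2})^{-1/2}\|h_p\|_{L^2(\nu_p)}$. Since $2^\beta\zeta(2)^{1/2}<2$, we obtain (iii).
\end{proof}

\section{A recentred Fourier estimate and the proof of Theorem~\ref{thm:C}}

Fix $\alpha=1/100$, and let $\rho$ and $\nu_p$ be as in Proposition~\ref{prop:increment}, with $\theta\leq\alpha/8$. Implied constants in this section do not depend on $\theta$. Define
\[
\Delta_p\phi=\phi-\nu_p(x_p)\int\phi\,dx_p,\qquad\Delta_m=\prod_{p\mid m}\Delta_p.
\]
Divide the positive integers into blocks $J_b=[b^4,(b+1)^4)\cap\Z$, so that $|J_b|\asymp b^3$. Call a squarefree integer \emph{sparse} if it has at most one prime factor in each block.

We use the following consequence of the uniform convexity of $L^{1+\gamma}$.

\begin{thm}[Ricard--Xu {\cite[Theorem 1 and Corollary 4]{RX}}]\label{thm:RX}
Let $0<\gamma\leq1$ and let $g$ be a function on a product of $N$ probability spaces. Let $\mathcal E_b$ average out the $b$-th coordinate, and put $g^I=\prod_{b\in I}(1-\mathcal E_b)\prod_{b\notin I}\mathcal E_b\,g$ for $I\subset\{1,\dots,N\}$. Then
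\[
\sum_I\gamma^{|I|}\|g^I\|_{1+\gamma}^2\leq\|g\|_{1+\gamma}^2.
\]
\end{thm}

\begin{lemma}\label{lem:sparse}
Let $\cQ$ be a set of primes and let $\phi\geq0$ be a bounded function of the coordinates $x_p$, $p\in\cQ$. Suppose that $\int\phi h\leq\prod_p\|h_p\|_{L^2(\nu_p)}$ for all weights $h$ in these coordinates, and that $E_s\phi\leq s^\theta$ for all squarefree $s$ composed of primes in $\cQ$. Then, summing over the sparse $s$ composed of primes in $\cQ$,
\[
\sum_ss^{-1+2\alpha}\|\Delta_sE_s\phi\|_2^2\ll1.
\]
\end{lemma}

\begin{proof}
It suffices to treat those $s$ whose prime factors lie in $J_1,\dots,J_N$, with a bound independent of $N$. Independently for each $b\leq N$, choose $j_b\in J_b$ uniformly. If $j_b$ is a prime $p\in\cQ$, also choose $y_p\in G_p/p^3G_p$ with density $\nu_p$. For $I\subset\{1,\dots,N\}$, let $s(I)$ be the product of those $j_b$, $b\in I$, that lie in $\cQ$, and put
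\[
g_I=\frac{E_{s(I)}\phi(y)}{\prod_{p\mid s(I)}\nu_p(y_p)}.
\]
Averaging out the $b$-th choice turns $g_I$ into $g_{I\setminus\{b\}}$. Write $g_b=g_{\{1,\dots,b\}}$ and $\gamma=1/(8(3r+2))$. We first show that
\begin{equation}\label{eq:renyi}
\E\,g_N^{1+\gamma}\ll1.
\end{equation}

Fix the first $b-1$ choices, and write $s=s(\{1,\dots,b-1\})$ and $g=g_{b-1}$. If $g=0$ then $g_b=0$, so suppose that $g>0$. The $y_p$ chosen so far determine a coset $Y$ of $s^3G$. Since $\nu_p\geq p^{-2}$,
\[
Z:=\int_Y\phi\geq gs^{-3r-2}.
\]
Put $\phi^Y=\phi1_Y/Z$, and for $p\in J_b\cap\cQ$ put $k_p=E_p\phi^Y/\nu_p$. Then $\int k_p\nu_p=1$ and $k_p\leq p^{3r+2}$. We have $g_b=gk_p(y_p)$ if $j_b=p\in\cQ$, and $g_b=g$ otherwise. Apply Jensen's inequality, and then the hypothesis with $h_p=k_p^{1/2}$, which has norm one in $L^2(\nu_p)$. This gives
\[
\frac12\sum_{p\in J_b\cap\cQ}\int\nu_pk_p\log k_p
\leq\log\int\phi^Y\prod_pk_p^{1/2}
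\leq\log\frac1Z
\leq(3r+2)\log s+\log\frac1g.
\]
Here $\log s\leq4b\log b$. For $0\leq x\leq X$ with $X\geq1$, comparing second derivatives shows that
\[
x^{1+\gamma}-1-(1+\gamma)(x-1)\leq2\gamma X^\gamma(x\log x-x+1).
\]
We use this with $X=p^{3r+2}$, for which $X^\gamma\leq(b+1)^{1/2}$. Averaging over the $b$-th choice, we get
\[
\mathcal E_b\,g_b^{1+\gamma}-g^{1+\gamma}
\ll b^{-3}b^{1/2}g^{1+\gamma}\Big(b\log b+\log^+\frac1g\Big)
\ll b^{-5/4}\big(g^{1+\gamma}+1\big).
\]
Since $g_0=\int\phi\leq1$ and $\sum b^{-5/4}<\infty$, this proves \eqref{eq:renyi}.

Now form the components $g^I$ of $g_N$ as in Theorem~\ref{thm:RX}. By inclusion--exclusion, $g^I$ vanishes unless $j_b\in\cQ$ for all $b\in I$. In that case it equals $\Delta_sE_s\phi(y)/\prod_{p\mid s}\nu_p(y_p)$, where $s=s(I)$. Therefore
\[
\|g^I\|_1=\prod_{b\in I}|J_b|^{-1}\sum_s\|\Delta_sE_s\phi\|_1,
\]
where $s$ has one prime factor in each $J_b\cap\cQ$ with $b\in I$, and no others. The bounds on $E_s\phi$ and $\nu_p$ give $\|\Delta_sE_s\phi\|_\infty\leq2^{\omega(s)}s^\theta$. Put $\tau_b=2|J_b|b^{-4+12\alpha}$, so that $\tau_b\ll b^{-1+12\alpha}$ and $\sum\tau_b^2<\infty$. The sum in the lemma is then at most
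\[
\sum_I\Big(\prod_{b\in I}\tau_b\Big)\|g^I\|_1
\leq\prod_b\big(1+\tau_b^2/\gamma\big)^{1/2}\,\|g_N\|_{1+\gamma}\ll1,
\]
by the Cauchy--Schwarz inequality, Theorem~\ref{thm:RX} and \eqref{eq:renyi}.
\end{proof}

For a character $\xi$ of level $\ell$, let $\Psi(\xi)$ be the Fourier coefficient of $\Delta_\ell E_\ell\rho$ at $\xi$. In particular $\Psi(0)=1$. For a finite set $\cD$ of primes, possibly empty, define
\[
w_\cD(\xi)=\ell(\xi)^{-1+\alpha}\prod_{p\in\cD,\ p\mid\ell(\xi)}p^{3/4}.
\]
Note that $w_\cD\leq1$.

\begin{prop}\label{prop:centred}
There is a constant $C_1=C_1(r)$ with the following property. For every $\delta>0$, if $\theta$ is small enough in terms of $\delta$ and $r$, then for all $\cD$,
\[
\sum_{\xi\neq0}w_\cD(\xi)|\Psi(\xi)|^2\leq\delta^2C_1^{|\cD|}.
\]
\end{prop}

\begin{proof}
Let $m\geq1$ and $y\in G$. Average $\rho$ over $x_p\in y_p+m^3G_p$ for each $p\mid m$, and divide by $2m^\theta$. By Proposition~\ref{prop:increment}(ii) and (iii), the result satisfies the hypotheses of Lemma~\ref{lem:sparse} with $\cQ=\{p:p\nmid m\}$. Also $\Delta_p$ has norm at most $2p^\theta$ on $L^2$. Integrating over $y$ and using Bessel's inequality, we get
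\begin{equation}\label{eq:pinned}
\sum_{\substack{s\text{ sparse}\\(s,m)=1}}s^{-1+2\alpha}\sum_{\ell(\xi)=ms}|\Psi(\xi)|^2
\ll4^{\omega(m)}m^{4\theta}\ll m^\alpha.
\end{equation}

Write each level as $m_1m_2s$, as follows. Let $m_1$ be the part composed of primes in $\cD$. Factor what remains into one part for each block. Let $s$ be the product of the parts that are prime, and $m_2$ the product of the parts that are composite. Then $s$ is sparse and coprime to $m_1m_2$. We have
\[
\sum_{m_1}m_1^{-1+3\alpha}\prod_{p\mid m_1}p^{3/4}\leq C_1^{|\cD|}
\]
for a suitable $C_1\geq1$. The composite integers $m$ built from primes in $J_b$ contribute $O(\tau_b^2)$ to $\sum m^{-1+3\alpha}$, so $\sum_{m_2}m_2^{-1+3\alpha}\ll1$. Hence \eqref{eq:pinned} gives
\[
\sum_\xi w_\cD(\xi)\ell(\xi)^\alpha|\Psi(\xi)|^2\ll C_1^{|\cD|}.
\]
So the characters of level greater than some $R=R(\delta,r)$ contribute at most $\frac12\delta^2C_1^{|\cD|}$.

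There are finitely many other characters. For $\xi\neq0$ we have $|\hat\rho(\xi)|^2\leq\|E_{\ell(\xi)}\rho-1\|_2^2\leq\ell(\xi)^\theta-1$, and likewise $|\hat\nu_p(\xi)|^2\leq p^\theta-1$. Expanding $\Delta_\ell$ gives $|\Psi(\xi)|\leq2^{\omega(\ell)}(\ell^\theta-1)^{1/2}$ for $\ell=\ell(\xi)>1$. This tends to zero with $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We choose $\delta$ small in terms of $r$ and $A$. We then choose $\theta$ so small that Proposition~\ref{prop:centred} applies and
\begin{equation}\label{eq:theta}
Ap^{-1/2}(p^\theta-1)\leq1/8\quad\text{for all }p.
\end{equation}
For a signed measure $\lambda$ put
\[
\cI(\lambda)=\iint\rho(y)\rho(y+x)\,dy\,d\lambda(x)=\sum_\xi|\hat\rho(\xi)|^2\hat\lambda(\xi).
\]
It suffices to show that $\cI(\lambda)>0$ for every admissible $\lambda$. Indeed, $\rho$ is bounded by a multiple of $f(a+d^3x)$, so the theorem then holds with $k=d^3\leq\epsilon^{-12/\theta}$.

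Let $U_p$ be the operator on $\ell^2(\widehat{G_p})$ that sends the basis vector $1_{\{0\}}$ to $\hat\nu_p$ and fixes the other basis vectors. It is the identity for all but finitely many $p$. Write the identity operator at each prime as $\Delta_p+(1-\Delta_p)$ and expand. This shows that $\hat\rho=(\bigotimes_pU_p)\Psi$. Hence
\[
\cI(\eta)=\Big\langle\Big(\bigotimes_p\cA_p\Big)\Psi,\Psi\Big\rangle,\qquad\cA_p=U_p^*\operatorname{diag}(\hat\eta_p)\,U_p.
\]
The entry of $\cA_p$ at $(0,0)$ is $a_p=\sum_\xi\hat\eta_p(\xi)|\hat\nu_p(\xi)|^2$. Since $\|\nu_p-1\|_2^2\leq p^\theta-1$, we have $a_p\geq1/2$ by \eqref{eq:theta}. Also $a_p=1$ for all but finitely many $p$.

Let $w_p$ be the restriction of $w_\emptyset$ to $\widehat{G_p}$, viewed as a diagonal operator, and put $\cB_p=a_p^{-1}w_p^{-1/2}\cA_pw_p^{-1/2}$. Split $\cB_p$ into four blocks according to whether the characters are zero. The corner entry is $1$. Since $\hat\nu_p$ is supported on levels $1$ and $p$, each off-diagonal block has norm at most
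\[
\beta_p=2Ap^{-1}p^{(1-\alpha)/2}p^{\theta/2}.
\]
The last block is diagonal and has norm at most $2Ap^{-\alpha}$. For large $p$ this is at most $1/2$, and then $\|\cB_p\|\leq1+2\beta_p^2$. For the remaining $p$ we have $\|\cB_p\|\ll1$. As $\sum\beta_p^2\ll\sum p^{-1-\alpha/2}\ll1$, the operator $\bigotimes_p\cB_p$ has norm $O(1)$. Its corner entry is $1$. By Proposition~\ref{prop:centred}, the vector $w_\emptyset^{1/2}\Psi$ is within $\delta$ of $1_{\{0\}}$. Therefore
\[
\cI(\eta)\Big/\prod_pa_p=1+O(\delta).
\]

For $\teta$ we repeat this with $w_\cD$ in place of $w_\emptyset$, dividing by the same numbers $a_p$. Only the factors at $p\in\cD$ change. There the corner entry has modulus at most $2Ap^{-1/2}(p^\theta-1)\leq1/4$. The off-diagonal blocks have norm at most $2Ap^{-3/8+\theta/2}$, and the last block has norm at most $2Ap^{-1/4}$. So each of these factors has norm $O(p^{-1/4})$. By Proposition~\ref{prop:centred}, for some $C_2=C_2(r,A)$,
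\[
|\cI(\teta)|\Big/\prod_pa_p\leq4^{-|\cD|}+O\Big(\delta\prod_{p\in\cD}C_2p^{-1/4}\Big)\leq\frac14+O(\delta).
\]
Hence $\cI(\eta)>0$ and $\cI(\eta+\teta)>0$ once $\delta$ is small enough.
\end{proof}

\section{From profinite groups to difference sets (proof of Theorem~\ref{thm:B})}

From now on $G=\fsl_n(\Zh)$. The next lemma is the polynomial orbit method of \cite{BFwalk,BF}, in the form we need.

\begin{lemma}\label{lem:transfer}
Let $\iota:\Lambda\to\Z^d$ be a homomorphism and let $B\subset\Z^d$ satisfy $d^*(B)>\epsilon$. There is a measurable $f:G\to[0,1]$ with $\int f>\epsilon$ such that the continuous function
\[
\Phi(x)=\int f(y)f(y+x)\,dy
\]
has the following property. If $w\in\Lambda$ and $\Phi(w)>0$, then $\iota(\gamma w\gamma^{-1})\in B-B$ for some $\gamma\in\SL_n(\Z)$.
\end{lemma}

\begin{proof}
Let $X\subset\{0,1\}^{\Z^d}$ be the orbit closure of $1_B$ under the shift, and let $V=\{x\in X:x(0)=1\}$. By Furstenberg's correspondence principle, some invariant probability measure gives $V$ measure $d^*(B)$. Let $\Lambda$ act through $\iota$, by maps $T^v$, and choose an ergodic component $\mu$ for this action with $\mu(V)>\epsilon$. If $\mu(V\cap T^vV)>0$, then $\iota(v)\in B-B$.

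The eigenfunctions whose eigenvalues have finite order generate a factor that is a rotation on a quotient of $G$. Let $f$ be the lift to $G$ of the conditional expectation of $1_V$ on this factor. Then
\[
\mu(V\cap T^vV)=\Phi(v)+\int\xi(v)\,d\sigma'(\xi),
\]
where $\sigma'$ is a finite measure on the characters of $\Lambda$ of infinite order.

We may assume that $w\neq0$. Let $\gamma_1,\gamma_2,\dots$ run periodically through the elementary matrices. For $m\in\Z^N$, let $w(m)$ be the conjugate of $w$ by $\gamma_1^{m_1}\cdots\gamma_N^{m_N}$. This is an integer polynomial in $m$. Since $\SL_n(\Z)$ acts irreducibly on $\fsl_n(\mathbb R)$, the class of $w$ lies in no proper affine subspace. The same then holds for $w(\Z^N)$ when $N$ is large. So for $\xi$ of infinite order, the phase of $\xi(w(m))$ has an irrational non-constant coefficient. By Weyl's theorem, the averages of $\xi(w(m))$ over growing cubes tend to zero. Hence the averages of $\mu(V\cap T^{w(m)}V)$ tend to $\int_{\Zh^N}\Phi(w(m))\,dm$. This is positive, because the integrand is continuous, non-negative, and positive at $m=0$.
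\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A character of $G_p$ of level $p^l$ has order $p^j$ with $j\geq3l-2$, so $\max(1,\lfloor j/2\rfloor)\geq l$. By Proposition~\ref{prop:sums}, the measures $\eta_v$ for $n\geq3$ and $\eta_t+\teta_t$ for $n=2$ are therefore $A$-admissible with $A=A(n)$. Take $f$ from Lemma~\ref{lem:transfer}, with $\iota$ the identity, and take $k$ from Theorem~\ref{thm:C}.

Let $n\geq3$. Since $\SL_n(\Z)$ is dense in $\SL_n(\Zh)$, the support of $\eta_v$ is the closure of the $\SL_n(\Z)$-class of $v$. By continuity, $\Phi(kw)>0$ for some $w$ in this class, and Lemma~\ref{lem:transfer} applies. Every element of $\Lambda$ has the characteristic polynomial of a companion matrix in $\Lambda$, so $\ch(k\Lambda)\subset\ch(B-B)$.

Let $n=2$. By Lemma~\ref{lem:genus}, for each $t\neq0$ we have $\Phi(kw)>0$ for some $w\in\Lambda$ of determinant $t$. Hence $k^2t\in\det(B-B)$. The value $t=0$ is trivial.
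\end{proof}

\section{The least uniform modulus (proof of Theorem~\ref{thm:A})}

Let $\epsilon$ be small, and let $f$ and $\Phi$ be as in Lemma~\ref{lem:transfer}. Put
\[
\kappa=n-1,\qquad L=\log(1/\epsilon),\qquad P=\epsilon^{-0.9/\kappa},\qquad\sigma(\xi)=|\hat f(\xi)|^2\Big/\int f.
\]
The measure $\sigma$ has total mass at most $1$, and $\sigma(0)>\epsilon$. For a signed measure $\eta$ on $G$ and $q\geq1$, put
\[
\Sigma(q,\eta)=\sum_\xi\sigma(\xi)\hat\eta(q\xi)=\int\Phi(qx)\,d\eta(x)\Big/\int f.
\]
Fix a large constant $A=A(n)$, and call a probability measure $\eta$ \emph{tame} if
\begin{align}
|\hat\eta(\xi)|&\leq Ap^{-\kappa}&&\text{whenever a prime }p>P\text{ divides }\ord\xi,\label{eq:T1}\\
|\hat\eta(\xi)|&\leq Ap^{-(j-1)/3}&&\text{whenever a prime power }p^j\text{ divides }\ord\xi.\label{eq:T2}
\end{align}
By Proposition~\ref{prop:sums}, every $\eta_v$ is tame. Let $J(p)$ be the least integer with $Ap^{-J(p)/3}\leq\epsilon^2$, and put
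\[
R=(4A/\epsilon)^{1/\kappa},\qquad Q_1=\prod_{p\leq P}p^{J(p)},\qquad Q_2=\prod_{p\leq R}p^{J(p)},\qquad Q=Q_1^{\lceil5L\rceil}Q_2.
\]
For $p\leq R$ we have $J(p)\log p\ll L$. Chebyshev's estimate therefore gives $\log Q\ll LP+R\ll\epsilon^{-1/\kappa}$.

\begin{lemma}\label{lem:uniform}
For every $q_0\geq1$ there is a $q$ with $q_0\mid q$ and $q\mid q_0Q$ such that $\Sigma(q,\eta)\geq\epsilon/4$ for all tame $\eta$.
\end{lemma}

\begin{proof}
Let $m(q)=\sigma\{\xi:q\xi=0\}$, so that $\epsilon<m(q)\leq1$. Start with $q=q_0$. If $m(Q_1q)>\frac54m(q)$, replace $q$ by $Q_1q$. If $m(Q_2q)>\epsilon^{-2/3}m(q)$, replace $q$ by $Q_2q$. Repeat until neither rule applies. The first rule is used at most $5L$ times and the second at most once, so $q\mid q_0Q$.

Now split the sum $\Sigma(q,\eta)$ according to the order of $q\xi$. Order $1$ contributes $m(q)$. The other divisors of $Q_1$ contribute at most $m(q)/4$ in modulus. A divisor of $Q_2$ that does not divide $Q_1$ has a prime factor greater than $P$. By \eqref{eq:T1}, these orders contribute at most $A\epsilon^{0.9}\epsilon^{-2/3}m(q)\leq m(q)/4$. Any other order is divisible by a prime $p>R$ or by some $p^{J(p)+1}$. Then $|\hat\eta(q\xi)|\leq\epsilon/4$, so these orders contribute at most $\epsilon/4$.
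\end{proof}

\subsection{The upper bound for $n\geq3$}
Take $q_0=1$ and $\eta=\eta_v$. As in the proof of Theorem~\ref{thm:B}, we get $\ch(q\Lambda)\subset\ch(B-B)$. Since $q\mid Q$, it follows that $K_n(\epsilon)\leq Q$.

\subsection{The upper bound for $n=2$}
The measure $\teta_t$ need not satisfy \eqref{eq:T1}. It does satisfy \eqref{eq:T2}, and since $D$ is at most four times its radical, Proposition~\ref{prop:sums} gives
\begin{equation}\label{eq:twist}
|\hat\teta_t(\xi)|\ll D^{-0.49}\quad\text{for all }\xi.
\end{equation}
When this is not small enough, we cancel $\teta_t$ using a small prime $c$ with $\chi(c)=-1$. Burgess's bound \cite[Theorem 12.6]{IK} states that, for $\chi$ primitive of conductor $D>1$ and any $\delta>0$,
\[
\sum_{m\leq N}\chi(m)\ll_\delta N^{1/2}D^{3/16+\delta}.
\]
There are $\gg_\delta D^{2/5-\delta}$ integers $m\leq D^{2/5}$ coprime to $D$. So for large $D$ there is a prime $c\leq D^{2/5}$ with $\chi(c)=-1$.

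Choose an integer $W\ll L^2$ with $W>v_c(Q)+J(c)$ for all primes $c\leq P$. Put
\[
N_c=\big\lceil\epsilon^{-1}\max(P,c^{5/2})^{-0.47}\big\rceil,\qquad K=Q\prod_{c\leq P}c^{N_cW},
\]
the product being over primes. Then
\[
\log K\ll\epsilon^{-1}+L^2\big(P+\epsilon^{-1}P^{-0.07}\big)\ll\epsilon^{-1}.
\]
Let $t$ be a non-zero multiple of $K^2$. We show that $\Phi$ is positive somewhere on $\cZ_t$. By continuity and Lemma~\ref{lem:transfer}, this gives $K_2(\epsilon)\leq K$. Note that $\chi$ and $D$ do not change when $t$ is divided by a square.

Suppose first that $D\leq P$ or $D>\epsilon^{-2.1}$. Apply Lemma~\ref{lem:uniform} with $q_0=1$, and put $t'=t/q^2$. If $D\leq P$, then $\eta_{t'}+\teta_{t'}$ is tame. If $D>\epsilon^{-2.1}$, then $\eta_{t'}$ is tame and $\Sigma(q,\teta_{t'})=o(\epsilon)$ by \eqref{eq:twist}. In both cases $\Sigma(q,\eta_{t'}+\teta_{t'})>0$. Since $q\cZ_{t'}\subset\cZ_t$, we are done by Lemma~\ref{lem:genus}.

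Now suppose that $P<D\leq\epsilon^{-2.1}$, and take a prime $c\leq D^{2/5}$ with $\chi(c)=-1$. Then $c\leq P$ and $N_c\geq\epsilon^{-1}D^{-0.47}$. Choose $0\leq i<N_c$ such that
\begin{equation}\label{eq:window}
\sigma\{\xi:iW<v_c(\ord\xi)\leq(i+1)W\}\leq1/N_c.
\end{equation}
Apply Lemma~\ref{lem:uniform} with $q_0=c^{iW}$, so that $cq\mid K$. Put $t'=t/q^2$ and $t''=t'/c^2$. Writing $c_*$ for the image under multiplication by $c$, define
\[
\eta=\tfrac12(\eta_{t'}+c_*\eta_{t''}),\qquad\teta=\tfrac12(\teta_{t'}+c_*\teta_{t''}).
\]
Then $\eta+\teta$ is a probability measure on $\cZ_{t'}$. The measure $\eta$ is tame, and $\teta$ satisfies \eqref{eq:T2} and \eqref{eq:twist}.

The matrix $cu_{t''}$ is the conjugate of $u_{t'}$ by $\operatorname{diag}(1,c)$. So for $p\neq c$ we have $c_*\teta_{t'',p}=\chi_p(c)\teta_{t',p}$, and the product of these signs is $\chi(c)=-1$. At $p=c$ both factors are probability measures. Hence $\hat\teta(q\xi)=0$ unless $c$ divides $\ord(q\xi)$, and this forces $v_c(\ord\xi)>iW$. If $v_c(\ord\xi)>(i+1)W$, then $c^{J(c)+1}$ divides $\ord(q\xi)$, so $|\hat\teta(q\xi)|\leq\epsilon^2$. By \eqref{eq:twist} and \eqref{eq:window},
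\[
|\Sigma(q,\teta)|\ll D^{-0.49}/N_c+\epsilon^2\leq\epsilon P^{-0.02}+\epsilon^2=o(\epsilon).
\]
So $\Sigma(q,\eta+\teta)>0$, as required.

\subsection{The lower bound}
Let $n<p<\epsilon^{-1/(n-1)}$, and let $B$ consist of the matrices in $\Lambda$ that have the first basis vector as an eigenvector modulo $p$. This is a subgroup of index $p^{n-1}$, so $d^*(B)>\epsilon$. Every polynomial in $\ch(B-B)$ has a root modulo $p$. Translating the variable in an irreducible polynomial of degree $n$ over $\F_p$, we find $v\in\Lambda$ with $\ch(v)$ irreducible modulo $p$. If $p\nmid k$, then $\ch(kv)$ is also irreducible modulo $p$. Hence $p\mid K_n(\epsilon)$. By the prime number theorem, $\log K_n(\epsilon)\geq(1-o(1))\epsilon^{-1/(n-1)}$. This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}\label{rem:orbits}
No bound on $k$ in terms of the density can hold across all orbits. Identify $\Lambda$ with $\Z^r$, and let $B_j$ be the set of points whose coordinates all lie in $[0,2^{j-1})$ modulo $2^j$. It has density $2^{-r}$, and $B_j-B_j$ misses the conjugation-invariant set $2^{j-1}\Lambda\setminus2^j\Lambda$. If $2^j\nmid k$, then $kv$ lies in this set for some $v\in\Lambda$.
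\end{remark}

\section{Quadratic forms and the proof of Theorem~\ref{thm:forms}}

Let $F$ be non-degenerate and isotropic in $d\geq3$ variables. Over $\Q$ it contains a hyperbolic plane and a non-isotropic vector orthogonal to it. So $F$ restricts to $axy+bz^2$ on some sublattice of rank three, with $ab\neq0$. Substituting $(-bx,ay,az)$ for $(x,y,z)$ gives a homomorphism $\iota:\fsl_2(\Z)\to\Z^d$ with $F\circ\iota=-a^2b\det$.

Apply Lemma~\ref{lem:transfer} with this $\iota$. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} show that $\Phi$ is positive at an integer matrix of determinant $t$ for every non-zero $t\in k^2\Z$. Here $k$ is either the integer $K$, which depends only on $\epsilon$, or an integer at most $\epsilon^{-C}$. Hence $a^2bk^2\Z\subset F(B-B)$, which gives both upper bounds.

For the lower bounds let $d=3$, and let $q$ be coprime to twice the discriminant of $F$. For each $p\mid q$ there are coordinates on $\Z_p^3$ in which $F=N(x,y)+uz^2$, where $u$ is a unit and $N$ is anisotropic modulo $p$. Let $B\subset\Z^3$ be the subgroup defined by $p^j\mid z$ for each $p^j\,\|\,q$. It has index $q$. The non-zero values of $N$ have even valuation, so no value of $F$ on $B$ has $p$-adic valuation $2j-1$. Therefore $k\Z\subset F(B-B)$ forces $q^2\mid k$.

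Taking $q<1/\epsilon$ as large as possible gives the lower bound in (ii). Letting $q$ run over all but finitely many of the primes below $1/\epsilon$ gives the lower bound in (i), by the prime number theorem.\qed

\appendix
\section{A computation in $\fsl_4$}\label{app}

We complete the proof of Proposition~\ref{prop:sums}. Here $n=4$, $j=1$, $p$ is large, and $Y\in\fsl_4(\F_p)$ has partition $(2,2)$. Thus $Y^2$ is scalar and $Y$ does not have rank one. We must show that $|S|\ll p^{-3}$.

Let $H=\bigwedge^2\F_p^4$, with its invariant symmetric form $\langle\,,\rangle$. The image of $\SL_4(\F_p)$ in $\operatorname{SO}(H)$ is the kernel $\Omega(H)$ of the spinor norm, and $\fsl_4\cong\mathfrak{so}(H)\cong\bigwedge^2H$. Under these identifications $Y\wedge Y\in\bigwedge^4H\cong\fsl_4$ is a non-zero multiple of the traceless part of $Y^2$, as one checks on diagonal matrices. So $Y=a\wedge b$. Totally isotropic planes correspond to matrices of rank one, so we may take $\langle a,a\rangle\neq0$ and $\langle a,b\rangle=0$.

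Let $\Gamma\neq0$ be the Gram matrix of $(a,b)$. By Witt's theorem, $\operatorname{O}(H)$ is transitive on the $\asymp p^9$ pairs with Gram matrix $\Gamma$ and $b\neq0$. So is $\Omega(H)$, because the stabiliser of a pair contains the orthogonal group of a non-degenerate three-dimensional space. There are $O(p^5)$ pairs with $b=0$. It therefore suffices to show that
\[
\Sigma=\sum_{\operatorname{Gram}(a,b)=\Gamma}e_p(\langle a,Mb\rangle)\ll p^6,
\]
where $M\in\mathfrak{so}(H)$ is a suitable non-zero multiple of the image of $v$.

The centraliser of $M$ has dimension $3$. Over $\overline\F_p$ it contains $x\wedge x'$ whenever $x$ and $x'$ are eigenvectors with opposite eigenvalues, and opposite eigenspaces have equal dimension. Hence every non-zero eigenvalue has a one-dimensional eigenspace. Likewise $\dim\ker M\leq3$, and since this dimension is even it is at most $2$.

Detecting the Gram matrix by characters gives
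\[
\Sigma=p^{-3}\sum_Xe_p(-\tr X\Gamma)\,\mathcal G(X),\qquad
\mathcal G(X)=\sum_{a,b\in H}e_p\big(\langle a,Mb\rangle+\tr(X\operatorname{Gram}(a,b))\big),
\]
where $X$ runs over the symmetric $2\times2$ matrices. Since $\langle a,Mb\rangle$ is alternating, $\mathcal G(hXh^T)=\mathcal G(X)$ for $h\in\SL_2(\F_p)$. So we may diagonalise $X$ when evaluating $\mathcal G(X)$.

If $\det X\neq0$, then $\mathcal G(X)$ is a Gauss sum in twelve variables whose radical is isomorphic to $\ker(M^2+4\det X)$. So $|\mathcal G(X)|=p^6$, except for $O(p^2)$ matrices $X$, for which $|\mathcal G(X)|\leq p^7$. These terms total $O(p^9)$. Next, $\mathcal G(0)=p^6|\ker M|\leq p^8$.

The remaining $X$ have the form $cX_0$ with $c\in\F_p^\times$, where $X_0$ is one of $p+1$ matrices equivalent to $\operatorname{diag}(1,0)$. Here $\mathcal G(cX_0)=p^6\sum_{a\in\ker M}e_p(c\langle a,a\rangle)$. With $\tau=\tr X_0\Gamma$, the sum over $c$ contributes
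\[
p^6\big(p\,\#\{a\in\ker M:\langle a,a\rangle=\tau\}-|\ker M|\big).
\]
This is $O(p^8)$ if $\tau\neq0$. It is $O(p^9)$ if $\tau=0$, which happens for at most two $X_0$. The total is again $O(p^9)$, so $\Sigma\ll p^6$.\qed

\end{document}
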